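\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\vol}{\operatorname{vol}_{\mathbb{C}}}
\newcommand{\pvol}{\operatorname{pvol}_{\mathbb{C}}}

\begin{document}
\title{An elementary proof of rigidity in hyperbolic Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a cusped hyperbolic $3$-manifold with non-symmetric cusp shapes. A theorem of Jeon says that every multiplicative relation between the core holonomies of two large Dehn fillings of $\M$ splits cusp by cusp. In particular, the product of the holonomies determines the filling. We give a short proof whose only arithmetic input is the product formula. The same argument yields Jeon's theorem on the linear independence of pseudo complex volumes.
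\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
All hyperbolic $3$-manifolds in this paper are oriented, complete and of finite volume. Our starting point is the hyperbolic Dehn filling theorem \cite{thu}.

\begin{theorem}[Thurston]
If $\M$ is a hyperbolic $3$-manifold with $n$ cusps and $\min_j(|p_j|+|q_j|)$ is large enough, then the filled manifold $\M_{(p_1/q_1,\dots,p_n/q_n)}$ has a hyperbolic metric in which the cores of the $n$ attached solid tori are geodesics.
\end{theorem}

The \emph{holonomy} $t_j$ of the $j$th core is the exponential of its complex length, so $|t_j|>1$. We call a filling \emph{large} if $\min_j(|p_j|+|q_j|)$ exceeds a suitable constant depending only on $\M$. In \cite{J}, Jeon studied the multiplicative relations among holonomies under the following hypothesis.

\begin{definition}\label{def}
The cusp shapes $\tau_1,\dots,\tau_n$ of $\M$ are non-symmetric if none of them is quadratic over $\Q$ and no two of them lie in the same orbit of $\mathrm{GL}_2(\Q)$, acting by M\"obius transformations.
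\end{definition}

In \cite{J} the non-quadratic condition is recorded as a consequence of the definition, and it is used in the proof. We list it explicitly because the other condition is empty when $n=1$. It cannot simply be dropped: Jeon and Oh \cite{JO} give $1$-cusped examples with quadratic cusp shape in which distinct large fillings have the same holonomy up to a root of unity.

Our purpose is to give a new proof of the main theorem of \cite{J}.

\begin{theorem}[{\cite[Theorem 1.4]{J}}]\label{main}
Let $\M$ have $n$ cusps with non-symmetric shapes. Let $t_1,\dots,t_n$ and $t'_1,\dots,t'_n$ be the holonomies, indexed by the cusps, of two large fillings with coefficients $(p_j/q_j)_j$ and $(p'_j/q'_j)_j$. Suppose that
\begin{equation}\label{rel}
\prod_{j=1}^n t_j^{a_j}=\prod_{j=1}^n (t'_j)^{a'_j}\qquad(a_j,a'_j\in\Z).
\end{equation}
Then $t_j^{a_j}=(t'_j)^{a'_j}$ for every $j$, and $p_j/q_j=p'_j/q'_j$ whenever $a_j\neq0$.
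\end{theorem}

The meaning of ``large'' does not depend on the exponents. The proof gives slightly more: $a_j=a'_j$ for every $j$, and $t_j=t'_j$ whenever $a_j\ne0$. Taking all exponents equal to $1$, or all $a'_j$ equal to $0$, we obtain

\begin{corollary}\label{cor}
For $\M$ as in Theorem \ref{main}, the coefficients of a large filling are determined by $t_1\cdots t_n$, and $t_1,\dots,t_n$ are multiplicatively independent.
\end{corollary}

\subsection{Complex volume}
By Neumann--Zagier \cite{nz} and Yoshida \cite{Y}, the complex volume of a large filling is closely approximated by
\[
\pvol\M_{(p_1/q_1,\dots,p_n/q_n)}:=\vol\M-\frac{\pi}{2}\log(t_1\cdots t_n)\mod \I\,\pi^2\Z,
\]
which Jeon calls the \emph{pseudo complex volume}. By Corollary \ref{cor}, this invariant distinguishes large fillings when the cusp shapes are non-symmetric. Our method also gives the second main theorem of \cite{J}.

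\begin{theorem}[{\cite[Theorem 1.12]{J}}]\label{main2}
Let $\M$ have a single cusp, of non-quadratic shape, and fix $n\geq1$. If the slopes $p_1/q_1,\dots,p_n/q_n$ are distinct and every $|p_j|+|q_j|$ is large in terms of $\M$ and $n$, then the numbers $\pvol\M_{p_j/q_j}$ are linearly independent over $\Q$ in $\C/\I\,\pi^2\Q$.
\end{theorem}

\subsection{Key idea}
In \cite{J}, two fillings satisfying \eqref{rel} are viewed as an unlikely intersection point on the square of the holonomy variety. Three substantial results are then applied:
\begin{itemize}
\item the height bound for Dehn filling points \cite{J1,J2}, which adapts Habegger's proof of the bounded height conjecture \cite{hab};
\item a finiteness theorem of Bombieri--Masser--Zannier \cite{BMZ08}, which rests on Lehmer-type lower bounds;
\item their structure theorem for anomalous subvarieties \cite{BMZ07}, which rests on Ax's theorem.
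\end{itemize}
The proof continues with a local case of the torsion openness conjecture and an induction over ``generalized A-polynomials''.

We know of no other proof of Theorem \ref{main}. The main results of the earlier paper \cite{J4} assume the Zilber--Pink conjecture. The later paper \cite{J5} treats equal products for two cusps of arbitrary shape, using the three results above and known cases of that conjecture. Agol's geometric argument in the appendix to \cite{J} applies when the holonomies agree individually.

We keep Jeon's point of view but use none of these results, and there is no induction. Given a sequence of counterexamples, we pass to its Zariski closure $Z$, of dimension $d$ say, and take two steps.

First we show that the points satisfy at most $d$ independent multiplicative relations beyond those holding on all of $Z$. Their Galois conjugates accumulate along a real manifold of dimension at most $d$, so some balls of radius $\rho$ receive a proportion at least $c\rho^d$ of the conjugates. If there were one relation too many, a determinant estimate would forbid this much concentration.

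Second, we compare this count with the tangent space of $Z$ at the complete structure. The relations holding on $Z$ turn out to form a \emph{complex} subspace of $\C^n$, invariant under reflection in the filling slopes. Three such reflections suffice to split it cusp by cusp.

Several ideas are borrowed. Theorem \ref{count}, the first step, is a statement of a familiar kind (compare \cite{BMZ99,hab,hab2,via}), and what we contribute is its direct proof. Bounding heights by approximating real spaces of relations is Habegger's idea \cite{hab}. That the filling equations remain non-degenerate on every subvariety through the complete structure was observed by Jeon \cite{J2}. Lemma \ref{mon} is an almost orthogonality argument in the manner of Ingham \cite{ing}, and Lemma \ref{mass} uses interpolation determinants as in \cite{BP,lau}. Testing a limit of Galois orbits at a point where a Jacobian vanishes comes from the proofs of the Bogomolov conjecture by Ullmo \cite{ull} and Zhang \cite{zha}, although we need no equidistribution theorem.

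\subsection{Outline of the paper}
Section \ref{back} fixes notation and recalls standard facts. Section \ref{prelim} carries out the first step and involves no hyperbolic geometry. The second step and the proof of Theorem \ref{main} occupy Section \ref{one}. Theorem \ref{main2} is deduced in Section \ref{two}.

\section{Background}\label{back}
We regard $\Qb$ as a subfield of $\C$. A \emph{unit} on a variety over $\Qb$ is a nowhere vanishing regular function defined over $\Qb$.

\subsection{Logarithmic forms}\label{forms}
Let $x=(x_1,\dots,x_g)$ be units on an irreducible variety $Z$. For $m\in\Z^g$ and $\alpha\in\R^g$ put
\[
x^m=x_1^{m_1}\cdots x_g^{m_g},\qquad \omega_\alpha=\alpha\cdot d\log x,\qquad R=\{\alpha\in\R^g:\omega_\alpha=0\},
\]
where forms are taken on the smooth locus of $Z$.

The space $R$ has a basis of integer vectors $m$ for which $x^m$ is constant. Indeed, taking residues on a normal projective model of $Z$ shows that every $\alpha\in R$ solves the integral linear equations $\alpha\cdot\operatorname{ord}_Dx=0$, one for each prime divisor $D$. For an integer solution $m$, the function $x^m$ has no zeros or poles, so it is constant and $m\in R$.

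\subsection{Dehn filling}\label{dehn}
Choose a meridian and a longitude on each cusp of $\M$ so that $\operatorname{Im}\tau_j>0$. We represent each slope by one fixed coprime pair $(p,q)$, and we fix integers $r,s$, depending only on the slope, with $qr-ps=1$. The following is all the geometry we need; see \cite[Chapter 5]{thu} and \cite[\S4]{nz}.

\begin{theorem}[Thurston, Neumann--Zagier]\label{NZ}
There are an $n$-dimensional variety $Y$ over $\Qb$, a smooth point $o\in Y$, and units $x=(M_1,L_1,\dots,M_n,L_n)$ on $Y$, all equal to $1$ at $o$, with the following properties.
\begin{enumerate}
\item Let $u_j=\log M_j$ and $v_j=\log L_j$ be the branches vanishing at $o$. Then $u_1,\dots,u_n$ are local coordinates at $o$, and $dv_j=\tau_j\,du_j$ at $o$.
\item Each large filling has a Dehn filling point $P\in Y(\C)$, which tends to $o$ as $\min_j(|p_j|+|q_j|)\to\infty$, and at which
\begin{equation}\label{fill}
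p_ju_j+q_jv_j=2\pi\I,\qquad t_j=M_j^{r_j}L_j^{s_j}\qquad(1\le j\le n).
\end{equation}
\end{enumerate}
\end{theorem}

Here $M_j$ and $L_j$ are the holonomies of the $j$th meridian and longitude. One may take for $Y$ the normalization of the holonomy variety, and for $o$ the point given by the smooth branch of deformations of the complete structure. By taking products, the theorem also holds for finite disjoint unions of cusped manifolds.

We identify the space of exponents $\R^{2n}$ with $\C^n$ by the real isomorphism
\begin{equation}\label{ident}
(a_1,b_1,\dots,a_n,b_n)\longmapsto(a_1+b_1\tau_1,\dots,a_n+b_n\tau_n).
\end{equation}
By (1), this identifies $\alpha$ with the covector $\omega_\alpha(o)$, written in the basis $du_j$.

Let $F\subset\C^n$ be a product of $n$ real lines, one in each factor. Since $F$ spans $\C^n$ over $\C$, we have:
\begin{equation}\label{span}
\text{the forms $\omega_\alpha$ $(\alpha\in F)$ span $T^*Y$ on a Zariski open neighborhood of $o$ in $Y(\C)$.}
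\end{equation}
The set of such $F$ is compact, so a single Euclidean neighborhood serves for all of them. Hence the Dehn filling point of a large filling is an isolated solution of the equations $M_j^{p_j}L_j^{q_j}=1$. In particular it is algebraic.

\subsection{Height}
For a number field $E$, the symbol $\sum_\nu$ denotes the sum over the places of $E$ with weights $[E_\nu:\Q_\nu]/[E:\Q]$. The product formula reads $\sum_\nu\log|\xi|_\nu=0$ for $\xi\in E^*$. The height $h(\xi)=\sum_\nu\log^+|\xi|_\nu$ is independent of $E$ and satisfies $h(\xi^k)=|k|h(\xi)$; see \cite[Chapter 1]{bg}.

Suppose $E$ is Galois over a subfield $K$, and write $\E$ for the average over $\sigma\in\operatorname{Gal}(E/K)$. The archimedean part of $\sum_\nu$ is the average over all embeddings $E\to\C$, and the elements of $\operatorname{Gal}(E/K)$ make up a fraction $1/[K:\Q]$ of these. In particular
\begin{equation}\label{avg}
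\E\log^+|\sigma\xi|\le[K:\Q]\,h(\xi).
\end{equation}

\subsection{Generic sequences}
A sequence $\{P_i\}$ in an irreducible variety $Z$ is \emph{generic} if each proper Zariski closed subset contains $P_i$ for only finitely many $i$. Every sequence of algebraic points of a variety has a subsequence that is generic in an irreducible subvariety over $\Qb$: take one whose Zariski closure is minimal.

Every tail of a generic sequence is Zariski dense. So for linearly independent regular functions $\varphi_1,\dots,\varphi_T$ on $Z$ there are indices $i_1,\dots,i_T$, all as large as we wish, with
\begin{equation}\label{det}
\det\big(\varphi_a(P_{i_b})\big)_{a,b}\neq0.
\end{equation}

\section{Preliminary Results}\label{prelim}
This section proves the following bound on the number of relations.

\begin{theorem}\label{count}
Let $Z$ be an irreducible variety over $\Qb$ of dimension $d\geq1$, with units $x=(x_1,\dots,x_g)$ and a generic sequence $P_i\in Z(\Qb)$. Let $\Lambda_i\subset\R^g$ be the real span of $\{m\in\Z^g:x^m(P_i)=1\}$. Suppose that $\Lambda_i\to\Lambda$ in a Grassmannian, and that
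\begin{equation}\label{frame}
\omega_{\alpha_1}\wedge\dots\wedge\omega_{\alpha_d}\neq0\quad\text{for some }\alpha_1,\dots,\alpha_d\in\Lambda.
\end{equation}
Then $\dim\Lambda\le d+\dim R$.
\end{theorem}

We call a tuple as in \eqref{frame} a \emph{frame}. After shrinking $Z$ and discarding finitely many $P_i$, we may assume that $Z$ is smooth and closed in an affine space whose coordinates $y_1,\dots,y_N$ begin with $x_1,x_1^{-1},\dots,x_g,x_g^{-1}$. Let $K$ be a number field over which $Z$ is defined, and put
\[
\ell_\nu(P)=\sum_{k=1}^N\log^+|y_k(P)|_\nu,\qquad H_i=\sum_\nu\ell_\nu(P_i)=\sum_{k=1}^Nh(y_k(P_i)).
\]

\subsection{Independent monomials}
Fix a frame and a number $\lambda>0$. For $s\in\Z^d$, round to an integer vector
\[
m(s)=\lambda(s_1\alpha_1+\dots+s_d\alpha_d)+\delta_s\in\Z^g,\qquad\|\delta_s\|_\infty\le\tfrac12,
\]
and put $f_s=x^{m(s)}$. Near any $z\in Z(\C)$, using the logarithms that vanish at $z$, we have
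\begin{equation}\label{local}
f_s=f_s(z)\,e^{\lambda s\cdot w}g_s,\qquad\text{where }\ w_k=\alpha_k\cdot\log\frac{x}{x(z)},\quad g_s=\exp\Big(\delta_s\cdot\log\frac{x}{x(z)}\Big).
\end{equation}
On a fixed neighborhood of $z$, the functions $g_s^{\pm1}$ and their derivatives of any given order are bounded uniformly in $s$ and $\lambda$.

\begin{lemma}\label{mon}
If $\lambda$ is large enough, the $f_s$ $(s\in\Z^d)$ are linearly independent over $\C$. Moreover, for each $s$ and all sufficiently large $i$,
\begin{equation}\label{small}
\log|f_s(P_i)|_\nu\le\ell_\nu(P_i)\quad\text{at every place }\nu.
\end{equation}
\end{lemma}

\begin{proof}
Choose $z$ where the form \eqref{frame} does not vanish. Then $w$ is a system of local coordinates, and we restrict to the set $w=\I\,\theta$, $\theta\in\R^d$. Let $\chi(\theta)\geq0$ be a smooth bump function with small support around $0$. The Gram matrix of the functions $f_s/f_s(z)$ for the measure $\chi\,d\theta$ is
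\[
G_{ss'}=\int e^{\I\,\lambda(s-s')\cdot\theta}\,g_s\overline{g_{s'}}\,\chi\,d\theta .
\]
We have $G_{ss}\geq c>0$, and $d+1$ integrations by parts give $|G_{ss'}|\le C(\lambda|s-s'|)^{-d-1}$ for $s\neq s'$, with $c$ and $C$ independent of $\lambda,s,s'$. The series $\sum_{s\neq0}|s|^{-d-1}$ converges. So for large $\lambda$ every finite principal submatrix of $G$ is strictly diagonally dominant, hence invertible. This proves independence.

For large $i$ there is $\alpha\in\Lambda_i$ with $\|m(s)-\alpha\|_\infty\le1$. Since $\alpha\cdot\log|x(P_i)|_\nu=0$, we get $\log|f_s(P_i)|_\nu\le\sum_k\big|\log|x_k(P_i)|_\nu\big|\le\ell_\nu(P_i)$.
\end{proof}

From now on, each frame comes with such a $\lambda$.

\subsection{Bounded height}

\begin{lemma}\label{height}
The sequence $H_i$ is bounded.
\end{lemma}

\begin{proof}
Let $y$ be one of the coordinates. The $Q^{d+1}$ functions $f_s\,y^{(N+1)j}$, with $s\in\{1,\dots,Q\}^d$ and $0\le j<Q$, are polynomials of degree $O(Q)$ in $y_1,\dots,y_N$. On $Z$ such polynomials span a space of dimension $O(Q^d)$. So for one large $Q$, which we fix, there is an identity
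\[
\sum_jA_j\,y^{(N+1)j}=0\quad\text{on }Z,
\]
in which the $A_j$ are $K$-linear combinations of the $f_s$, not all trivial. By Lemma \ref{mon}, some $A_j$ is a non-zero function. Hence, for large $i$, the number $\xi=y(P_i)^{N+1}$ is a root of the non-zero polynomial $\sum_jA_j(P_i)X^j$. If $a$ is its leading coefficient, then
\[
\log^+|\xi|_\nu\le\log\max_j|A_j(P_i)|_\nu-\log|a|_\nu,
\]
with $\log2$ added on the right when $\nu$ is archimedean. Summing over $\nu$, and using \eqref{small} and the product formula, we get $(N+1)h(y(P_i))\le H_i+O(1)$. Summing over the $N$ coordinates gives $(N+1)H_i\le NH_i+O(1)$.
\end{proof}

\subsection{Distribution of conjugates}
Let $\mu_i$ be the uniform probability measure on the conjugates of $P_i$ over $K$. By \eqref{avg} and Lemma \ref{height}, these measures form a tight family on $Z(\C)$. Passing to a subsequence, we assume that they converge weakly to a probability measure $\mu$, with support $S$.

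Each point of $S$ is a limit of conjugates of the $P_i$, and conjugate points satisfy the same multiplicative relations. Therefore
\begin{equation}\label{supp}
\alpha\cdot\log|x|=0\ \text{ on }S,\quad\text{for all }\alpha\in\Lambda.
\end{equation}

\begin{lemma}\label{dense}
The set $S$ is Zariski dense in $Z(\C)$.
\end{lemma}

\begin{proof}
Otherwise there are monomials $\varphi_1,\dots,\varphi_T$ in $y_1,\dots,y_N$ that are linearly independent on $Z$ but dependent on $S$. Then $\det(\varphi_a(z_b))$ vanishes on $S^T$. Form non-zero determinants $\Delta$ as in \eqref{det}, with $i_1,\dots,i_T\to\infty$. By Lemma \ref{height}, $h(\Delta^{-1})=h(\Delta)$ is bounded.

The distributions of the conjugates $(\sigma P_{i_1},\dots,\sigma P_{i_T})$ have marginals $\mu_{i_b}$. So they are tight, and all their weak limits are carried by $S^T$. Hence $\sigma\Delta\to0$ in probability, which contradicts \eqref{avg} for $\xi=\Delta^{-1}$.
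\end{proof}

The next lemma is the main estimate. For $z\in Z(\C)$, we write $B_\rho(z)$ for the open polydisc of radius $\rho$ in some fixed local coordinates $\zeta$ centered at $z$.

\begin{lemma}\label{mass}
Let $z\in S$. Then $\mu(B_\rho(z))=O(\rho^d)$ as $\rho\to0$. If $\omega_\alpha(z)=0$ for some $\alpha\in\Lambda\setminus R$, then $\mu(B_\rho(z))=O(\rho^{d+1})$.
\end{lemma}

\begin{proof}
For the first claim, take any frame and put $\epsilon=0$. For the second, put $\epsilon=1$ and take a frame with $\alpha_1=\alpha$; one exists by the exchange lemma over the field $\C(Z)$, since $\omega_\alpha\ne0$. In both cases $w_1=O(\rho^{1+\epsilon})$ and $w_2,\dots,w_d=O(\rho)$ on $B_{4\rho}(z)$. Below, $c$ and $C$ are positive constants independent of the small number $\rho$ and of the parameter $Q\geq1$.

Consider the $s\in\Z^d$ with $0\le s_1\le Q\rho^{-1-\epsilon}$ and $0\le s_2,\dots,s_d\le Q\rho^{-1}$. Their number $T$ is at least $Q^d\rho^{-d-\epsilon}$. By \eqref{supp}, $|f_s(z)|$ is bounded uniformly in $s$. So \eqref{local} gives, for these $s$,
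\begin{equation}\label{growth}
|f_s|\le e^{CQ}\quad\text{on }B_{4\rho}(z).
\end{equation}

Write $B=B_\rho(z)$, and note that $\mu(B)>0$. By Lemma \ref{mon} and \eqref{det}, there is a $T\times T$ determinant
\[
\Delta=\det\big(f_s(P_{i_b})\big)_{s,b}\neq0
\]
whose indices $i_b$ are so large that \eqref{small} holds for every entry and $\mu_{i_b}(B)\geq\mu(B)/2$. Let $E$ be a finite Galois extension of $K$ over which all the $P_{i_b}$ are defined. At each place of $E$,
\begin{equation}\label{trivial}
\log|\Delta|_\nu\le\sum_b\ell_\nu(P_{i_b})+\begin{cases}\log T!&\text{if $\nu$ is archimedean,}\\0&\text{otherwise.}\end{cases}
\end{equation}

For $\sigma\in\operatorname{Gal}(E/K)$, let $k=k(\sigma)$ be the number of $b$ with $\sigma P_{i_b}\in B$. We claim that at the embedding $\sigma$ we may add
\begin{equation}\label{gain}
CQk-ck^{1+1/d}
\end{equation}
to the right side of \eqref{trivial}. By \eqref{growth} and Cauchy's estimates, on $B$ the column vector $(f_s)_s$ equals $\sum_\beta\mathbf{c}_\beta(\zeta/4\rho)^\beta$, where the vectors $\mathbf{c}_\beta$ have entries of modulus at most $e^{CQ}$. Substitute this into the $k$ corresponding columns of $\sigma\Delta$ and expand by multilinearity. Only terms with distinct multi-indices $\beta_1,\dots,\beta_k$ survive. So $|\sigma\Delta|$ is at most the bound given by \eqref{trivial}, multiplied by
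\[
e^{CQk}\sum_{\beta_1,\dots,\beta_k\text{ distinct}}4^{-(|\beta_1|+\dots+|\beta_k|)}.
\]
At most $k/2$ multi-indices satisfy $|\beta|\le(k/2)^{1/d}-1$. Thus $|\beta_1|+\dots+|\beta_k|\geq D:=(k/2)^{1+1/d}-k/2$ in every term, and the sum is at most $2^{-D}\big(\sum_\beta2^{-|\beta|}\big)^k=2^{dk-D}$. After enlarging $C$, this proves the claim.

The product formula for $\Delta$, together with \eqref{trivial} and \eqref{gain}, now gives
\[
\E\big(ck^{1+1/d}-CQk\big)\le[K:\Q]\,T\,\big(\log T+\sup_iH_i\big).
\]
Put $\bar k=\E k=\sum_b\mu_{i_b}(B)$, so that $\bar k\geq T\mu(B)/2$. Apply Jensen's inequality and divide by $\bar k$:
\[
cQ\Big(\frac{\mu(B)}{2\rho^{d+\epsilon}}\Big)^{1/d}\le c\,\bar k^{1/d}\le CQ+\frac{2[K:\Q]}{\mu(B)}\big(\log T+\sup_iH_i\big).
\]
For fixed $\rho$, the last term is $O(\log Q)$. Dividing by $Q$ and letting $Q\to\infty$, we obtain $\mu(B)\le2(C/c)^d\rho^{d+\epsilon}$.
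\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
For $z\in Z(\C)$, let $e(z)$ be the rank of the real linear map $\Lambda\to T_z^*Z$, $\alpha\mapsto\omega_\alpha(z)$. Let $e$ be the maximum of $e(z)$ on $S$, attained at $z_0$. By Lemma \ref{dense} and \eqref{frame}, $e\geq d$.

The differential of $\alpha\cdot\log|x|$ is $\operatorname{Re}\omega_\alpha$, and a complex covector is determined by its real part. So $e$ of the functions in \eqref{supp} have independent differentials on a neighborhood $U$ of $z_0$. It follows that $S\cap U$ lies in a real submanifold of $U$ of dimension $2d-e$, and that $e(z)=e$ on $S\cap U$.

In a chart of this submanifold, take a closed cube centered at $z_0$. It has positive measure. Halve its sides repeatedly, each time keeping a closed subcube of largest measure. The cubes shrink to a point $z\in S\cap U$ such that, for some $c>0$,
\[
\mu(B_\rho(z))\geq c\rho^{2d-e}\quad\text{for all small }\rho.
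\]
The first part of Lemma \ref{mass} forces $e=d$. The second part then shows that the kernel of $\Lambda\to T^*_zZ$ lies in $R$. Hence $\dim\Lambda\le d+\dim R$.
\end{proof}

\section{Main Result I}\label{one}
Both main theorems follow from one statement, in which $\M$ may be disconnected. Given a filling, we put two cusps $j$ and $k$ in the same \emph{class} if $\tau_j=\tau_k$ and $p_j/q_j=p_k/q_k$.

\begin{theorem}\label{general}
Let $\M$ be a finite disjoint union of cusped hyperbolic $3$-manifolds. Suppose its cusp shapes $\tau_1,\dots,\tau_n$ are non-quadratic, and that any two of them in the same $\mathrm{GL}_2(\Q)$-orbit are equal. If a large filling with Dehn filling point $P$ satisfies $\prod_jt_j^{a_j}=1$, where $a\in\Z^n$, then for every class $J$
\begin{equation}\label{split}
\sum_{j\in J}a_ju_j(P)=\sum_{j\in J}a_jv_j(P)=0,\qquad\text{and hence}\quad\sum_{j\in J}a_j=0.
\end{equation}
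\end{theorem}

\begin{proof}
The last equality follows from the first two by \eqref{fill}. Suppose these fail for a sequence of fillings $(p_{ij}/q_{ij})_j$ with $\min_j(|p_{ij}|+|q_{ij}|)\to\infty$, and let $P_i\to o$ be their Dehn filling points. We use the identification \eqref{ident} throughout. Define $\Lambda_i$ as in Theorem \ref{count}, and put
\[
z_{ij}=p_{ij}+q_{ij}\tau_j,\qquad F_i=\R z_{i1}\times\dots\times\R z_{in}.
\]
By \eqref{fill}, $F_i\subset\Lambda_i$. Passing to a subsequence, we may assume that:
\begin{itemize}
\item the classes do not depend on $i$, and for each $j$ the slopes $p_{ij}/q_{ij}$ are all distinct;
\item $\Lambda_i\to\Lambda$ and $F_i\to F$, so that $F\subset\Lambda$ is a product of real lines;
\item $\{P_i\}$ is generic in an irreducible closed subvariety $Z\subset Y$.
\end{itemize}
Since $P_i\to o$ and $P_i\ne o$, the variety $Z$ contains $o$ and has dimension $d\geq1$. Let $R$ be the space attached to $Z$ in Section \ref{forms}. It has a basis of integer vectors $m$ with $x^m=x^m(o)=1$ on $Z$. In particular $R\subset\Lambda_i$.

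\medskip
\noindent\emph{Step 1: $\Lambda_i=F_i+R$, and $R$ is the complex span of $R\cap F_i$, for every $i$.}

Because $o\in Z$, \eqref{span} shows that the forms coming from $F$, or from any $F_i$, span the cotangent space of $Z$ at a general point. So $\Lambda$ contains a frame, and $\dim(F_i+R)\geq d+\dim R$. On the other hand $F_i+R\subset\Lambda_i$, and $\dim\Lambda_i\le d+\dim R$ by Theorem \ref{count}. Therefore
\[
\Lambda_i=F_i+R,\qquad\dim_\R(R\cap F_i)=n-d.
\]

The functions $x^m-1$ above vanish on $Z$. So $R$ lies in the annihilator $W\subset\C^n=T_o^*Y$ of the Zariski tangent space $T_oZ$, and $\dim_\C W\le n-d$. Since $F_1\cap F_2=0$, we have $\dim_\R R\geq2(n-d)$. Hence $R=W$ is a complex subspace of dimension $n-d$. Since $F_i\cap\I F_i=0$, it is spanned over $\C$ by $R\cap F_i$.

\medskip
\noindent\emph{Step 2: $R$ is preserved by the coordinate projection $\C^n\to\C^J\subset\C^n$, for every class $J$.}

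Put $\eta_{ij}=z_{ij}/\overline{z_{ij}}$. The antilinear reflection
\[
\phi_i(c_1,\dots,c_n)=(\eta_{i1}\overline{c_1},\dots,\eta_{in}\overline{c_n})
\]
fixes $F_i$ pointwise, so it preserves $R$ by Step 1. Thus $R$ is invariant under the diagonal matrices $\phi_i\phi_1=\operatorname{diag}(\eta_{ij}/\eta_{1j})_j$ for $i=2,3$, and hence under the projections onto their joint eigenspaces. It suffices to show that $j$ and $k$ lie in the same class whenever the $j$th and $k$th entries agree in both matrices.

In that case multiplication by $\kappa=z_{1k}/z_{1j}$ carries $\R z_{ij}$ to $\R z_{ik}$ for $i=1,2,3$. Write $\kappa z_{2j}=\gamma z_{2k}$ with $\gamma\in\R$. As the three slopes at each cusp are distinct,
\[
z_{3j}=bz_{1j}+cz_{2j},\qquad z_{3k}=b'z_{1k}+c'z_{2k}\qquad\text{with }b,c,b',c'\in\Q^*.
\]
Now $\kappa z_{3j}=bz_{1k}+c\gamma z_{2k}$ is a real multiple of $z_{3k}$, so $\gamma=bc'/(b'c)$ is rational. Consequently
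\[
\kappa\,(\Q+\Q\tau_j)=\Q+\Q\tau_k.
\]
Then $\tau_j=\kappa\tau_j/\kappa$ lies in the $\mathrm{GL}_2(\Q)$-orbit of $\tau_k$, so $\tau_j=\tau_k$. Both $\kappa$ and $\kappa\tau_j$ lie in $\Q+\Q\tau_j$ and $\tau_j$ is not quadratic, so $\kappa\in\Q$. This means $p_{1j}/q_{1j}=p_{1k}/q_{1k}$, as required.

\medskip
\noindent\emph{Step 3: conclusion.}

Suppose the $i$th filling satisfies $\prod_jt_j^{a_j}=1$. By \eqref{fill} and Step 1, the vector $\big(a_j(r_{ij}+s_{ij}\tau_j)\big)_j$ lies in $F_i+R$. Fix a class $J$, and let $a_J$ be the projection of $a$ to $\C^J$. For $j\in J$, the numbers $\tau=\tau_j$, $z=z_{ij}$ and $z'=r_{ij}+s_{ij}\tau_j$ do not depend on $j$, and $z'/z\notin\R$.

By Step 2, $z'a_J-zb\in R$ for some $b\in\R^J$, and so $(z'/z)a_J-b\in R$. On $\C^J$ the map $\phi_i$ is a scalar multiple of complex conjugation, so $R\cap\C^J$ is closed under conjugation. Taking imaginary parts gives $a_J\in R$, and then $\tau a_J\in R$. Under \eqref{ident}, these are the exponent vectors of $\prod_{j\in J}M_j^{a_j}$ and $\prod_{j\in J}L_j^{a_j}$.

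Finally, write $\log x=(u_1,v_1,\dots,u_n,v_n)$. For each vector $m$ in our basis of $R$, the number $m\cdot\log x(P_i)$ lies in $2\pi\I\,\Z$ and tends to $0$. So for large $i$ we have $\alpha\cdot\log x(P_i)=0$ for all $\alpha\in R$. Taking $\alpha=a_J$ and $\alpha=\tau a_J$ gives \eqref{split} at $P_i$, contrary to the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard the two fillings as one filling of $\M\sqcup\M$, and apply Theorem \ref{general} with exponents $(a_1,\dots,a_n,-a'_1,\dots,-a'_n)$.

If $p_j/q_j\neq p'_j/q'_j$, each copy of the $j$th cusp is a class by itself, and \eqref{split} gives $a_j=a'_j=0$. If $p_j/q_j=p'_j/q'_j$, the two copies form one class, and \eqref{split} gives $a_j=a'_j$. When this common value is non-zero, \eqref{split} also shows that $u_j$ and $v_j$ take the same values at the two Dehn filling points, so $t_j=t'_j$ by \eqref{fill}. In every case $t_j^{a_j}=(t'_j)^{a'_j}$.
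\end{proof}

\section{Main Result II}\label{two}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{general} to the disjoint union of $2n$ copies of $\M$. When the slopes are distinct, every class has one element. So the holonomies of any $2n$ distinct, sufficiently large fillings of $\M$ are multiplicatively independent.

If the theorem fails, we can choose two counterexamples whose $2n$ slopes are distinct and large enough for this to apply. Call their holonomies $t_j$ and $t'_j$. After clearing denominators, there are non-zero $a,a'\in\Z^n$ with
\[
A\vol\M\equiv\frac\pi2\sum_ja_j\log t_j,\qquad A'\vol\M\equiv\frac\pi2\sum_ja'_j\log t'_j\mod\I\,\pi^2\Z,
\]
where $A=\sum_ja_j$ and $A'=\sum_ja'_j$. If $A=0$, then $\prod_jt_j^{a_j}=1$. If $A\neq0$, eliminating $\vol\M$ gives the non-trivial relation $\prod_jt_j^{A'a_j}=\prod_j(t'_j)^{Aa'_j}$. Both contradict multiplicative independence.
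\end{proof}

\end{document}
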